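\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Annihilating--branching particles select\\ the second Neumann eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{annihilating--branching} system consists of $N$ positive and $N$ negative random walkers in a lattice approximation of a bounded domain. Particles of opposite signs annihilate when they meet, and one survivor of each sign then splits in two. Burdzy and Quastel proved that the hydrodynamic limit is the normalised Neumann heat flow, for which every non-constant eigenfunction is a steady state. We prove the corresponding \emph{selection principle}: in any bounded Lipschitz domain, the equilibrium of the particle system concentrates on the second eigenfunctions, exponentially fast in $N$. We also find the time that selection takes, to leading order. For the cube, where the second eigenvalue is multiple, we identify the law of the selected eigenfunction. The proofs adapt the method developed by Berestycki, Brunet, Nolen and Penington for Brownian bees.
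\end{abstract}

\section{Introduction and main results}

The \emph{annihilating--branching} system is a particle system with two species and a fixed population. Let $D\subset\R^d$ be a bounded connected Lipschitz domain. For $\eps>0$, let $D_\eps$ be the set of points $x\in\eps(\mathbb Z+\frac12)^d$ such that the cube $Q_x=x+(-\frac\eps2,\frac\eps2)^d$ meets $D$. Two sites of $D_\eps$ are neighbours, written $x\sim y$, if they are at distance $\eps$. There are $N\ge2$ positive and $N$ negative particles in $D_\eps$, and no site holds particles of both signs. Each particle jumps to each neighbouring site at rate $\eps^{-2}$. If it lands on a site held by the opposite sign, then it is removed together with one particle from that site. At the same instant, independently for each sign, one of the $N-1$ remaining particles is chosen uniformly and splits into two.

We identify a function on $D_\eps$ with the function on $\R^d$ which is constant on each $Q_x$ and vanishes outside these cubes. The norms $\|\cdot\|_p$ and the inner product $\ip\cdot\cdot$ refer to Lebesgue measure. A configuration is described by its signed density
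\[
\eta=\eta^+-\eta^-,\qquad \eta^\pm(x)=\frac{\text{number of particles of sign $\pm$ at $x$}}{N\eps^d}.
\]
We write $\eta_t$ for the configuration at time $t$, $J_t$ for the number of annihilations up to time $t$, and $\P_\eta$ for the law of the process started from $\eta$. If the positive and negative parts of $u$ and $v$ are probability densities, we let
\[
W(u,v)=W_1(u^+,v^+)+W_1(u^-,v^-),
\]
where $W_1$ is the Wasserstein distance. Thus $W$ sees each species, and not only their difference.

Throughout, $\eps\to0$ and $N=N(\eps)$ satisfies
\begin{equation}\label{eq:N}
\frac N{\kappa_\eps}\to\infty,\qquad\text{where}\quad
\kappa_\eps=\begin{cases}
\max\big(\eps^{2-d},\,\log\frac1\eps\big)&\text{if $D$ is a product of intervals,}\\[.5ex]
\max\big(\eps^{2-d},\,\frac1\eps\log\frac1\eps\big)&\text{otherwise.}
\end{cases}
\end{equation}
In every dimension this includes the usual scaling $N\asymp\eps^{-d}$, as well as much sparser and arbitrarily denser systems.

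Let $0=\lambda_1<\lambda_2\le\lambda_3\le\dots$ be the Neumann eigenvalues of $-\Delta$ in $D$. Burdzy and Quastel~\cite{BQ06} showed that on bounded time intervals $\eta_t$ follows the Neumann heat flow, normalised to have $L^1$ norm $2$. Every eigenfunction with $L^1$ norm $2$ and non-zero eigenvalue is a steady state of this flow, so the hydrodynamic limit does not determine the equilibrium of the particle system. The expectation that two annihilating species settle on the \emph{second} eigenfunction goes back to the simulations of Burdzy, Ho\l yst, Ingerman and March~\cite{BHIM96}. Our main result proves it for the system of Burdzy and Quastel. Let
\[
\cS=\big\{\varphi:\ \varphi\text{ is a Neumann eigenfunction with eigenvalue }\lambda_2,\ \|\varphi\|_1=2\big\}.
\]

\begin{thm}\label{thm:select}
For each $\eps$, let $\pi^\eps$ be any invariant probability measure of the process. For every $\delta>0$ there exists $c>0$ such that for $\eps$ sufficiently small,
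\[
\pi^\eps\big(\{\eta: W(\eta,\cS)>\delta\}\big)\le e^{-cN}.
\]
Moreover, $N^{-1}\E_{\pi^\eps}[J_1]\to\lambda_2$. If $d\ge2$, then $\pi^\eps$ is unique for small $\eps$. If in addition $\lambda_2$ is simple, so that $\cS=\{\varphi,-\varphi\}$, then $\pi^\eps$ converges weakly to $\frac12(\delta_\varphi+\delta_{-\varphi})$.
\end{thm}

Our second result gives the time needed for selection. Let
\[
\Delta_\eps f(x)=\eps^{-2}\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad P_t=e^{t\Delta_\eps}.
\]
For $\gamma>0$, let $\Gamma(\gamma)=\{\eta:\|P_1\eta\|_1\ge\gamma\}$. These are the configurations in which the two species are macroscopically distinguishable. Let $\lambda_*$ be the smallest eigenvalue strictly larger than $\lambda_2$, define $\cS_*$ in the same way as $\cS$ with $\lambda_*$ in place of $\lambda_2$, and set
\[
\omega=\lambda_*-\lambda_2,\qquad t_N=\frac{\log N}{2\omega}.
\]

\begin{thm}\label{thm:time}
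For $\gamma>0$ and $\delta\in(0,1)$,
\[
\sup_{\eta\in\Gamma(\gamma)}\ \sup_{t\ge(1+\delta)t_N}\P_\eta\big(W(\eta_t,\cS)>\delta\big)\to0\quad\text{as }\eps\to0.
\]
The time $t_N$ is sharp: there exist $\gamma_0>0$ and initial configurations in $\Gamma(\gamma_0)$ from which $W(\eta_{(1-\delta)t_N},\cS_*)\to0$ in probability for every $\delta\in(0,1)$.
\end{thm}

When $\lambda_2$ is multiple, Theorem~\ref{thm:select} does not say which element of $\cS$ appears. We can answer this for the cube $D=(0,1)^d$. Here $\lambda_2=\pi^2$, and the eigenspace is spanned by $\psi_i(x)=\sqrt2\cos(\pi x_i)$ for $1\le i\le d$. We identify $\varphi=\sum_ia_i\psi_i\in\cS$ with the point $a/|a|$ of the unit sphere. A smooth function $F$ on the sphere is extended to $\R^d\setminus\{0\}$ by homogeneity of degree zero, and we let
\begin{equation}\label{eq:gen}
\mathcal AF(\varphi)=\frac12\sum_{i,j=1}^d\partial_{ij}F(a)\int_D|\varphi|\,\big(2\nabla\psi_i\cdot\nabla\psi_j+\pi^2\psi_i\psi_j\big)\dd x.
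\end{equation}

\begin{thm}\label{thm:cube}
Suppose that $D=(0,1)^d$ with $d\ge2$, and that $1/\eps$ is an integer. Then $\pi^\eps$ converges weakly to the unique invariant law of the diffusion on $\cS$ with generator $\mathcal A$. This law is equivalent to surface measure on the sphere.
\end{thm}

The picture is therefore as follows.
\[
\begin{array}{ccc}
\text{particle system }\eta_t&\xrightarrow{\quad\eps\to0\quad}&\text{normalised heat flow}\\[1.5ex]
\big\downarrow\ {\scriptstyle t\to\infty}&&\big\downarrow\ {\scriptstyle t\to\infty}\\[1.5ex]
\text{equilibrium }\pi^\eps&\xrightarrow{\quad\eps\to0\quad}&\text{second eigenfunctions }\cS
\end{array}
\]
The top arrow is the theorem of~\cite{BQ06}. The right arrow is valid only for initial data which are not orthogonal to $\cS$. The bottom arrow is given by Theorems~\ref{thm:select} and~\ref{thm:cube}.

\subsection{Related works}

Burdzy, Ho\l yst, Ingerman and March~\cite{BHIM96} introduced systems of this kind as a probabilistic interpretation of Laplacian eigenfunctions. Their model has $m$ species and an absorbing boundary, and in long rectangles they observed the $m$-th eigenfunction at equilibrium. The case $m=1$ is the Fleming--Viot particle system, whose equilibrium converges to the first Dirichlet eigenfunction by a theorem of Burdzy, Ho\l yst and March~\cite{BHM00}. Systems with several species were related numerically to spectral partition problems in~\cite{CBH05}.

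The closest work to ours is that of Burdzy and Quastel~\cite{BQ06}. They formulated the two-species model with reflection, and proved its hydrodynamic limit for smooth domains and $N$ of order $\eps^{-d}$. (Their lattice conventions differ from ours in details, in particular at the boundary.) We rely on their observation that annihilation leaves the signed density unchanged. To our knowledge, the limit of the invariant measures has not been identified before. Our results do not cover an absorbing boundary or $m\ge3$. In those cases the species branch at different rates, and the limit equation is no longer a normalised linear equation.

Our strategy comes from the work of Berestycki, Brunet, Nolen and Penington~\cite{BBNP22} on Brownian bees, from which we take two ideas. The first is that a one-sided bound on the mass of every set becomes two-sided by conservation of mass, so that the interaction need only be controlled through one scalar quantity. For bees this is the radius of the swarm, and here it is the number of annihilations. The second is to make the hydrodynamic estimate uniform in the initial configuration. It can then be restarted indefinitely, and used to prove that the system returns to a set of good configurations.

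For bees the steady state is unique, and the deterministic flow itself brings about this return. Selection among infinitely many steady states has been proved for some Fleming--Viot systems~\cite{AFGJ16,Tou23} and for the $N$-BBM~\cite{BT24}, all of which have a single species. In our setting the flow preserves the orthogonal complement of $\cS$, so the return has to be caused by noise. Escape from unstable equilibria is classical for finite-dimensional stochastic approximations~\cite{Pem90,Ben98}. Those results do not apply here: the flow is infinite-dimensional, and it is undefined for finely mixed configurations, whose signed density tends weakly to zero.

\subsection{A uniform hydrodynamic estimate and outline of the article}

Finely mixed configurations cause no difficulty once the normalisation is undone. Let
\[
Z_t=(1-1/N)^{J_t}.
\]
The same weight is standard for Fleming--Viot systems; see~\cite{Vil14}. All three theorems rest on the following estimate, which makes no assumption on the initial configuration.

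\begin{prop}\label{prop:hydro}
For $0<t_0<t_1$ and $\delta>0$, there exists $c>0$ such that for $\eps$ sufficiently small, for every configuration $\eta$, every $t\in[t_0,t_1]$ and every $f:D_\eps\to[0,1]$,
\[
\P_\eta\Big(\big|Z_t\ip{\eta_t^\pm}f-\ip{(P_t\eta)^\pm}f\big|>\delta\Big)\le e^{-cN}.
\]
\end{prop}

Section~\ref{sec:lattice} contains the facts that we need about $P_t$, and Section~\ref{sec:notation} fixes notation. Proposition~\ref{prop:hydro} is proved in Section~\ref{sec:hydro}. We deduce Theorem~\ref{thm:select} in Section~\ref{sec:select}, and Theorems~\ref{thm:time} and~\ref{thm:cube} in Section~\ref{sec:fine}.

\section{Results on the lattice heat equation}\label{sec:lattice}

Write $\eps^dp_t(x,y)$ for the transition probabilities of $P_t$. Let $0=\lambda_1^\eps\le\lambda_2^\eps\le\dots$ be the eigenvalues of $-\Delta_\eps$, with orthonormal eigenfunctions $\varphi_j^\eps$. Let $\nabla_\eps f(x)$ be the vector with entries $\eps^{-1}(f(x+\eps e_i)-f(x))$, where the $i$-th entry is zero if $x+\eps e_i\notin D_\eps$. Then $\ip f{-\Delta_\eps f}=\|\nabla_\eps f\|_2^2$. Estimates of the following type are well known (see~\cite{CF17} for much more), but we include a proof for our choice of $D_\eps$.

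\begin{lem}\label{lem:lattice}
There exists $C<\infty$ such that the following hold.
\begin{enumerate}
\item[(i)] For small $\eps$, the graph $D_\eps$ is connected and has diameter at most $C/\eps$.
\item[(ii)] For small $\eps$, $p_t(x,y)\le C\min(\eps^{-d},1+t^{-d/2})$ for all $t>0$ and $x,y\in D_\eps$.
\item[(iii)] For each $j$, $\lambda_j^\eps\to\lambda_j$. Every sequence $\eps\to0$ has a subsequence along which $\varphi_j^\eps\to\varphi_j\mathbf 1_D$ and $\nabla_\eps\varphi_j^\eps\to(\nabla\varphi_j)\mathbf 1_D$ in $L^2(\R^d)$ for each $j$, where the $\varphi_j$ are orthonormal Neumann eigenfunctions with eigenvalues $\lambda_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Any two points of $D$ are joined in $D$ by a polygonal path of bounded length. After a small perturbation, this path passes from cube to cube only through the interiors of faces. It meets $O(1/\eps)$ cubes, which proves (i).

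Let $q=d/(d-1)\in(1,\infty]$. By the interior cone condition, every site is joined by a lattice path of bounded length to a site whose cube is contained in $D$. Hence for $f:D_\eps\to\R$,
\[
\|f\|_q\le C\|f\|_{L^q(D)}+C\eps\|\nabla_\eps f\|_q\le C\|f\|_{L^q(D)}+C\|\nabla_\eps f\|_1.
\]
The total variation of $f$ in $D$ is at most $C\|\nabla_\eps f\|_1$, and $BV(D)$ embeds in $L^q(D)$. Therefore $\|f\|_q\le C(\|\nabla_\eps f\|_1+\|f\|_1)$. Applying this to $f^2$ gives
\begin{equation}\label{eq:sob}
\|f\|_{2q}^2\le C\|f\|_2\big(\|\nabla_\eps f\|_2+\|f\|_2\big).
\end{equation}
Since $\|f\|_2^{d+1}\le\|f\|_1\|f\|_{2q}^d$, we obtain the Nash inequality
\[
\|f\|_2^{2+4/d}\le C\big(\|\nabla_\eps f\|_2^2+\|f\|_2^2\big)\|f\|_1^{4/d}.
\]
By~\cite[Theorem~2.1]{CKS87}, this inequality implies $p_t\le Ce^tt^{-d/2}$. As $\sup_{x,y}p_t(x,y)$ is non-increasing in $t$ and at most $\eps^{-d}$, (ii) follows.

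Smooth functions on $\R^d$ are dense in $H^1(D)$, and their lattice restrictions converge in $L^2$ together with their gradients. The min-max principle therefore gives $\limsup\lambda_j^\eps\le\lambda_j$. In particular $\varphi_j^\eps$ is bounded in $BV(D)$ and, by~\eqref{eq:sob}, in $L^{2q}(\R^d)$. The part of $\bigcup_xQ_x$ outside $D$ has vanishing volume. So along a subsequence, for each $j$, the function $\varphi_j^\eps$ converges in $L^2(\R^d)$ to some $\varphi_j\mathbf 1_D$, its gradient converges weakly, and $\lambda_j^\eps$ converges to some $\mu_j\le\lambda_j$. Summation by parts identifies the weak limit as $(\nabla\varphi_j)\mathbf 1_D$. Testing the eigenvalue equation against smooth functions shows that $\varphi_j$ is a Neumann eigenfunction with eigenvalue $\mu_j$. The $\varphi_j$ are orthonormal and the $\mu_j$ are non-decreasing, so $\mu_j\ge\lambda_j$. Finally, the gradients converge strongly because their norms $(\lambda_j^\eps)^{1/2}$ converge to $\lambda_j^{1/2}$.
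\end{proof}

For $\ell\ge2$, let $\Pi_\ell$ be the orthogonal projection onto the span of $\varphi_2^\eps,\dots,\varphi_\ell^\eps$. Since $\varphi_j^\eps=e^{\lambda_j^\eps}P_1\varphi_j^\eps$, each $\varphi_j^\eps$ is bounded uniformly in small $\eps$. Hence
\begin{equation}\label{eq:bounded}
\|P_tg\|_\infty\le C(1+t^{-d/2})\|g\|_1\qquad\text{and}\qquad\|\Pi_\ell g\|_\infty\le C_\ell\|g\|_1.
\end{equation}
If $\ip g1=0$ and $0<s\le t$, then expanding $P_sg$ in eigenfunctions gives
\begin{equation}\label{eq:tail}
\|P_tg-\Pi_\ell P_tg\|_2\le C(1+s^{-d/2})\,e^{-\lambda_{\ell+1}^\eps(t-s)}\|g\|_1.
\end{equation}

\section{Notation}\label{sec:notation}

All statements below are for $\eps$ sufficiently small, after the other parameters have been fixed. The constants $c,C\in(0,\infty)$ may depend on those parameters, but not on $\eps$ or on the configuration. Constants with a subscript, such as $C_0$ or $C_\ell$, depend only on $D$ and, where indicated, on $\ell$.

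An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cN}$, where $c$ is the same for all initial configurations, times and test functions under consideration. By~\eqref{eq:N},
\begin{equation}\label{eq:absorb}
(N/\eps)^Ce^{-cN}\to0\qquad\text{for all }c,C>0.
\end{equation}

Every configuration satisfies $\ip\eta1=0$ and $\|\eta\|_1=2$. We write
\[
z_t=z_t(\eta)=\tfrac12\|P_t\eta\|_1=\ip{(P_t\eta)^\pm}1\qquad\text{and}\qquad\Phi_t\eta=P_t\eta/z_t,
\]
so that $\Phi_t$ is the normalised heat flow. Note that $z_t$ is non-increasing in $t$.

Call $\ell\ge2$ a \emph{gap index} if $\lambda_\ell<\lambda_{\ell+1}$. Let $k$ be the smallest gap index, so that $\lambda_k=\lambda_2$ and $\lambda_{k+1}=\lambda_*$. With $\alpha=|D|^{-1/2}/16$, define
\[
A_\ell(\eta)=\|\Pi_\ell\eta\|_2,\qquad\cG_\ell=\{\eta:A_\ell(\eta)\ge\alpha\}.
\]
We drop the index when $\ell=k$, and write $\Pi$, $A$ and $\cG$. The set $\cG$ is our set of good configurations. By~\eqref{eq:bounded},
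\begin{equation}\label{eq:zlower}
A_\ell(\eta)\le C_\ell\qquad\text{and}\qquad z_t\ge c_\ell\|\Pi_\ell P_t\eta\|_2\ge c_\ell\,e^{-\lambda_\ell^\eps t}A_\ell(\eta).
\end{equation}
The cubes $Q_x$ have total volume at most $4|D|$, so for $g:D_\eps\to\R$,
\begin{equation}\label{eq:CS}
\|g\|_1\le\|g\|_2/(8\alpha).
\end{equation}

\section{Proof of Proposition~\ref{prop:hydro}: the hydrodynamic estimate}\label{sec:hydro}

\subsection{Lower bound for the proof of Proposition~\ref{prop:hydro}}

The lower bound comes from the signed density. We regard a jump as happening in two stages. First the particle moves. Then, if it has met the opposite sign, the annihilation and the two splittings take place. The annihilation does not change the signed density, the splittings multiply its conditional mean by $N/(N-1)$, and $Z$ is multiplied by $1-1/N$. Thus the second stage preserves the conditional mean of $Z\eta$. It follows that
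\begin{equation}\label{eq:mart}
\big(Z_s\ip{\eta_s}{P_{t-s}f}\big)_{0\le s\le t}\ \text{ is a martingale, and }\ \E_\eta[Z_t\eta_t]=P_t\eta.
\end{equation}

\begin{lem}\label{lem:linear}
For every configuration $\eta$, $t\ge0$, $\delta>0$ and $f:D_\eps\to[-1,1]$,
\[
\P_\eta\big(|\ip{Z_t\eta_t-P_t\eta}f|\ge\delta\big)\le2e^{-N\delta^2/32}.
\]
\end{lem}

\begin{proof}
Fix $|\theta|\le\frac12$ and let $\rho=1-1/N$. To a particle $i$ with sign $\pm$ and position $x$ at time $s$, assign the number $b_i=\pm\theta Z_sP_{t-s}f(x)$. We claim that
\[
U_s=e^{6\theta^2NZ_s^2}\prod_{i=1}^{2N}(1+b_i),\qquad 0\le s\le t,
\]
is a supermartingale. For a fixed value of $Z$, the product is space-time harmonic for $2N$ independent walks. It is therefore enough to check that the second stage of a jump does not increase the conditional mean of $U$.

Removing the two particles divides the product by $(1+b)(1-b)$ for some $|b|\le|\theta|Z$. This multiplies it by at most $e^{2\theta^2Z^2}$. Now let $b_1,\dots,b_{N-1}$ be the values carried by the survivors of one sign. Each is replaced by $\rho b_j$, and one of them, chosen uniformly, is duplicated. In conditional mean, this multiplies their product by
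\[
\prod_j\frac{1+\rho b_j}{1+b_j}\cdot\Big(1+\frac1N\sum_jb_j\Big)\le\exp\Big(\frac1N\sum_j\frac{b_j^2}{1+b_j}\Big)\le e^{2\theta^2Z^2}.
\]
The choices for the two signs are independent, so the total factor is at most $e^{6\theta^2Z^2}$. Since $N(1-\rho^2)\ge1$, the prefactor in $U$ decreases by at least this factor. This proves the claim.

Using $b-b^2\le\log(1+b)\le b$ for $|b|\le\frac12$, the inequality $\E_\eta[U_t]\le U_0$ gives
\[
\E_\eta\exp\big(\theta N\ip{Z_t\eta_t-P_t\eta}f\big)\le e^{8\theta^2N}.
\]
We may assume $\delta\le4$, and we conclude by Markov's inequality with $\theta=\pm\delta/16$.
\end{proof}

\begin{corr}\label{cor:lower}
Take $h,\delta>0$. For all $\eta$, $t\ge0$ and $f:D_\eps\to[0,1]$, w.o.p.,
\begin{align}
Z_t\ip{\eta_t^\pm}f&\ge\ip{(P_t\eta)^\pm}f-\delta,\label{eq:onesided}\\
\|P_h(Z_t\eta_t-P_t\eta)\|_1&\le\delta.\label{eq:smooth}
\end{align}
\end{corr}

\begin{proof}
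Let $B=\{P_t\eta>0\}$. Then $\ip{\eta_t^+}f\ge\ip{\eta_t}{f\mathbf 1_B}$ and $\ip{P_t\eta}{f\mathbf 1_B}=\ip{(P_t\eta)^+}f$, so Lemma~\ref{lem:linear} gives~\eqref{eq:onesided} for the positive sign. The other sign is symmetric.

Let $g=Z_t\eta_t-P_t\eta$, which has mean zero and $\|g\|_1\le4$. By~\eqref{eq:tail} with $s=h/2$ and~\eqref{eq:CS}, we can fix $\ell$ such that $\|P_hg-\Pi_\ell P_hg\|_1\le\delta/2$. Applying Lemma~\ref{lem:linear} to the bounded functions $\varphi_2^\eps,\dots,\varphi_\ell^\eps$ gives $\|\Pi_\ell P_hg\|_1\le\delta/2$ w.o.p.
\end{proof}

\subsection{Upper bound for the proof of Proposition~\ref{prop:hydro}}

We need an upper bound only on the total weight $Z_t$, that is, a lower bound on the number of annihilations. The next lemma shows that a fixed proportion of any overlap between the two species is annihilated. The proportion does not depend on the length of the time interval.

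\begin{lem}\label{lem:overlap}
Take $h\in(0,1]$ and $\delta>0$. For every initial configuration $\eta$, w.o.p.,
\[
\frac{J_{2h}}N\ge\frac{1-z_h(\eta)}{32}-\delta.
\]
\end{lem}

\begin{proof}
Give each initial particle an independent random walk on $[0,2h]$, which it follows until it is removed. When a particle splits, it keeps its walk and the new particle receives a fresh one. Denote the walks of the initial positive particles by $X_1,\dots,X_N$, and those of the initial negative particles by $Y_1,\dots,Y_N$.

Let $M$ be the largest number of disjoint pairs $(i,j)$ such that $X_i$ and $Y_j$ meet during $[0,2h]$. At least one particle from each such pair is removed by time $2h$, so $2J_{2h}\ge M$. Changing one of the $2N$ independent walks changes $M$ by at most one. The bounded differences inequality~\cite{McD89} therefore gives
\begin{equation}\label{eq:mcd}
\P(M\le\E M-\delta N)\le e^{-\delta^2N}.
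\end{equation}

We bound $\E M$ from below by thinning the meetings. Fix $\theta>0$ and let
\[
v_s^\pm=P_s(\eta^\pm),\qquad v_s=\max(v_s^+,v_s^-)+\theta,\qquad r_s(x)=\frac1{4hN\eps^dv_s(x)}.
\]
The expected number of walks of sign $\pm$ at $x$ at time $s$ is $N\eps^dv_s^\pm(x)$. Given the walks, give each pair $(i,j)$ an independent Poisson process of marks on $[h,2h]$, with intensity $\mathbf 1\{X_i(s)=Y_j(s)\}\,r_s(X_i(s))$. We have $v_s^+v_s^-/v_s\ge\min(v_s^+,v_s^-)-\theta$, and $\|\min(v_s^+,v_s^-)\|_1=1-z_s\ge1-z_h$ for $s\ge h$. So the expected total number of marks is
\begin{equation}\label{eq:marks}
\frac N{4h}\int_h^{2h}\Big\|\frac{v_s^+v_s^-}{v_s}\Big\|_1\dd s\ge\frac N4\big(1-z_h-4|D|\theta\big).
\end{equation}

Keep a mark of $(i,j)$ at time $s$ if there is no mark on any pair $(i,j')$ with $j'\ne j$, no mark on any pair $(i',j)$ with $i'\ne i$, and no mark on $(i,j)$ after time $s$. The marks that are kept belong to disjoint pairs, so there are at most $M$ of them.

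Conditionally on $X_i$ and $Y_j$, the expected number of obstructing marks of the first kind is at most
\[
\int_h^{2h}N\eps^d\,v_s^-(X_i(s))\,r_s(X_i(s))\dd s\le\frac14.
\]
The same bound holds for the second kind. Two independent walks started from $x$ coincide at time $u$ with probability $\eps^dp_{2u}(x,x)$. Hence, conditionally on $X_i$ and $Y_j$ up to a time $s$ at which both are at $x$, the expected number of marks of the third kind is at most
\[
\frac1{4hN\theta}\int_0^hp_{2u}(x,x)\dd u\le\frac{C\kappa_\eps}{N}\le\frac14,
\]
by Lemma~\ref{lem:lattice}(ii) and~\eqref{eq:N}. By the Mecke formula for Poisson processes and a union bound, the expected number of marks kept is at least a quarter of the left hand side of~\eqref{eq:marks}. Taking $\theta$ small, we obtain $\E M\ge N(1-z_h)/16-\delta N$. The result follows from~\eqref{eq:mcd}.
\end{proof}

\begin{lem}\label{lem:upper}
Take $0<t_0<t_1$ and $\delta>0$. For all $\eta$ and $t\in[t_0,t_1]$, we have $Z_t\le z_t+\delta$ w.o.p.
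\end{lem}

\begin{proof}
By the spectral theorem and~\eqref{eq:bounded}, $\|\Delta_\eps P_s\eta\|_2\le(2/s)\|P_{s/2}\eta\|_2\le C$ for $s\ge t_0/2$. So $s\mapsto z_s$ is Lipschitz on $[t_0/2,t_1]$, uniformly in $\eps$ and $\eta$. Fix $n$ such that $e^{-n\delta/256}<\delta$. Then fix $h\in(0,1]$ so small that $2nh\le t_0/2$ and $z_{t-2nh}\le z_t+\delta/2$ for all $\eta$ and $t\in[t_0,t_1]$.

Let $s_i=t-2(n-i)h$ for $0\le i\le n$. By~\eqref{eq:smooth}, and by Lemma~\ref{lem:overlap} with the Markov property, w.o.p.\ we have for all $i<n$ that
\[
Z_{s_i}\,z_h(\eta_{s_i})\le z_{s_i+h}(\eta)+\frac\delta4\le z_t(\eta)+\frac{3\delta}4
\qquad\text{and}\qquad
\frac{J_{s_{i+1}}-J_{s_i}}N\ge\frac{1-z_h(\eta_{s_i})}{32}-\frac\delta{256}.
\]
Suppose that these inequalities hold and that $Z_t>z_t+\delta$. Since $Z_t\le Z_{s_i}\le1$, the first inequality gives $1-z_h(\eta_{s_i})\ge\delta/4$. The second then gives $J_t\ge Nn\delta/256$. Hence $Z_t\le e^{-n\delta/256}<\delta$, which is a contradiction.
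\end{proof}

\subsection{Combining the two bounds}

We now pass to complements, as in~\cite{BBNP22}. Since $\ip{\eta_t^\pm}1=1$, Lemma~\ref{lem:upper} and the bound~\eqref{eq:onesided} for $1-f$ show that w.o.p.,
\[
Z_t\ip{\eta_t^\pm}f=Z_t-Z_t\ip{\eta_t^\pm}{1-f}\le z_t-\ip{(P_t\eta)^\pm}{1-f}+2\delta=\ip{(P_t\eta)^\pm}f+2\delta.
\]
Together with~\eqref{eq:onesided} for $f$, this proves Proposition~\ref{prop:hydro}.\qed

\section{Proof of Theorem~\ref{thm:select}: the selection principle}\label{sec:select}

We observe the system at multiples of a large time $T$. From $\cG$, it moves close to $\cS$, and it leaves $\cG$ with probability at most $e^{-cN}$ per step. Outside $\cG$, the heat flow loses mass at a rate larger than $\lambda_2$, so the branching which restores the mass increases the mean of $A$. This is of no use if $A$ vanishes, but a prescribed sequence of jumps makes the mean of $A$ at least $e^{-o(N)}$. The system therefore returns to $\cG$ in time $e^{o(N)}$, which is much shorter than the time it spends there.

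We start with the behaviour in the good set. The first lemma is stated for a general gap index, for use in Section~\ref{sec:fine}.

\begin{lem}\label{lem:trap}
Take a gap index $\ell$ and $\beta,\delta>0$. For $T$ sufficiently large, if $A_\ell(\eta)\ge\beta$ and $t\in[T,2T]$, then $\|\Phi_t\eta-\Pi_\ell\Phi_t\eta\|_2\le\delta$ and, w.o.p.,
\[
|Z_t/z_t-1|\le\delta,\qquad W(\eta_t,\Phi_t\eta)\le\delta,\qquad\eta_t\in\cG_\ell.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:tail} and~\eqref{eq:zlower},
\[
\|\Phi_t\eta-\Pi_\ell\Phi_t\eta\|_2\le C_\ell\,\beta^{-1}e^{-(\lambda^\eps_{\ell+1}-\lambda_\ell^\eps)t}\le\min(\delta,\alpha)
\]
for $T$ large. By~\eqref{eq:CS} we have $\|\Phi_t\eta\|_2\ge16\alpha$, and so $\|\Pi_\ell\Phi_t\eta\|_2\ge15\alpha$.

Once $T$ is fixed, \eqref{eq:zlower} bounds $z_t$ away from zero. Proposition~\ref{prop:hydro} then shows that, w.o.p., $Z_t/z_t$ is within any prescribed distance of $1$, and $\ip{\eta_t^\pm}f$ is within any prescribed distance of $\ip{(\Phi_t\eta)^\pm}f$, for any fixed number of uniformly bounded test functions $f$. We take these to be $\varphi_2^\eps,\dots,\varphi_\ell^\eps$, together with the averages over the cubes $Q_x$ of a fine finite net of $1$-Lipschitz functions vanishing at a given point.
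\end{proof}

If $A(\eta)>0$, let $w(\eta)=2\Pi\eta/\|\Pi\eta\|_1$. By~\eqref{eq:bounded} this is a combination of $\varphi_2^\eps,\dots,\varphi_k^\eps$ with bounded coefficients. Since $W(u,v)\le C\|u-v\|_1$, Lemma~\ref{lem:lattice}(iii) gives
\begin{equation}\label{eq:wS}
\sup_{\eta:\,A(\eta)>0}W(w(\eta),\cS)\to0\quad\text{as }\eps\to0.
\end{equation}

\begin{corr}\label{cor:close}
Take $\delta>0$. For $T$ sufficiently large, if $\eta\in\cG$ and $t\in[T,2T]$, then w.o.p.,
\[
W(\eta_t,w(\eta))\le\delta\qquad\text{and}\qquad\Big|\frac{J_{T+1}-J_T}N-\lambda_2\Big|\le\delta.
\]
Furthermore, $\E_\eta\big|N^{-1}(J_{T+1}-J_T)-\lambda_2\big|\le2\delta$.
\end{corr}

\begin{proof}
The eigenvalues $\lambda_2^\eps,\dots,\lambda_k^\eps$ all tend to $\lambda_2$. So by~\eqref{eq:tail}, for fixed $T\ge1$,
\[
\|e^{\lambda_2t}P_t\eta-\Pi\eta\|_1\le C_ke^{-\omega T}+o(1),
\]
uniformly in $t\in[T,2T]$ and $\eta$. On $\cG$ we have $\|\Pi\eta\|_1\ge c_k\alpha$. Hence both $\|\Phi_t\eta-w(\eta)\|_1$ and $|\log(z_T/z_{T+1})-\lambda_2|$ are as small as we wish when $T$ is large. The first two claims follow from Lemma~\ref{lem:trap}, because $\log(Z_T/Z_{T+1})=-(J_{T+1}-J_T)\log(1-1/N)$.

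The number of jumps in a unit time interval is dominated by a Poisson variable with mean $4dN\eps^{-2}$. By the Cauchy--Schwarz inequality and~\eqref{eq:absorb}, the exceptional event contributes $o(1)$ to the expectation in the last claim.
\end{proof}

Next we turn to the behaviour outside the good set.

\begin{lem}\label{lem:growth}
There exists $C_0<\infty$ such that for each $T\ge1$ and every $\eta$, w.o.p.,
\begin{equation}\label{eq:Zsmall}
e^{\lambda_k^\eps T}Z_T\le\frac{A(\eta)}{8\alpha}+C_0e^{-\omega T}.
\end{equation}
Consequently, if $T$ is sufficiently large, then
\begin{equation}\label{eq:growth}
\E_\eta[A(\eta_T)]\ge4A(\eta)-e^{-cN}\qquad\text{for all }\eta\notin\cG.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:CS} and~\eqref{eq:tail},
\[
z_T\le\frac{\|P_T\eta\|_2}{16\alpha}\le\frac1{16\alpha}\Big(e^{-\lambda_2^\eps T}A(\eta)+C_ke^{-\lambda_{k+1}^\eps T}\Big).
\]
Lemma~\ref{lem:upper} with $\delta=e^{-\lambda_*T}$, together with the convergence of the eigenvalues, gives~\eqref{eq:Zsmall}.

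Let $\xi=e^{\lambda_k^\eps T}Z_T\Pi\eta_T$. Then $\|\xi\|_2\le C$, and by~\eqref{eq:mart} and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:xi}
\|\E_\eta\xi\|_2=e^{\lambda_k^\eps T}\|P_T\Pi\eta\|_2\ge A(\eta),\qquad\E_\eta\|\xi-\E_\eta\xi\|_2^2\le C/N.
\end{equation}
If $\eta\notin\cG$ and $C_0e^{-\omega T}\le\frac18$, then $A(\eta_T)\ge4\|\xi\|_2$ on the event~\eqref{eq:Zsmall}. Taking expectations and using Jensen's inequality gives~\eqref{eq:growth}.
\end{proof}

\begin{lem}\label{lem:seed}
For each $T\ge1$, we have $\inf_\eta\E_\eta[A(\eta_T)]\ge e^{-o(N)}$.
\end{lem}

\begin{proof}
Let $\phi$ be an eigenfunction of $-\Delta_\eps$ with eigenvalue $\lambda_2^\eps$ and $\|\phi\|_2=1$. By~\eqref{eq:mart},
\begin{equation}\label{eq:M}
M_t=e^{\lambda_2^\eps t}Z_t\ip{\eta_t}\phi\ \text{ is a martingale, and }\ A(\eta_T)\ge c|M_T|.
\end{equation}
Since $\phi$ has mean zero, its oscillation is at least $c$. By Lemma~\ref{lem:lattice}(i), there are sites $x\sim y$ with $|\phi(x)-\phi(y)|\ge c\eps$.

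Choose a particle of $\eta$ which is closest to $x$ in graph distance. Consider the sequence of $n\le C/\eps$ jumps which takes it to $x$ along a shortest path, and then to $y$. The first $n-1$ of these jumps are to empty sites. Let $H_i$ be the event that the first $i$ jumps of the system are the first $i$ jumps of this sequence and occur before time $T$. The total jump rate always lies between $2N\eps^{-2}$ and $4dN\eps^{-2}$, so $\P_\eta(H_n)\ge\frac12(4dN)^{-n}$.

On $H_{n-1}$, the value of $Z\ip\eta\phi$ after $n-1$ jumps is a deterministic number $m$. On $H_n$, its value after $n$ jumps has conditional mean $m\pm(\phi(y)-\phi(x))/N$ given the jump times, whether or not the last jump causes an annihilation. One of these two numbers has absolute value at least $|\phi(x)-\phi(y)|/(2N)$. Stopping the submartingale $|M_t|$ at the corresponding jump gives
\[
\E_\eta|M_T|\ge\frac{|\phi(x)-\phi(y)|}{4N}\,(4dN)^{-n}.
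\]
If $D$ is not a product of intervals, then~\eqref{eq:N} implies $\eps^{-1}\log N=o(N)$, and the right hand side is $e^{-o(N)}$.

If $D$ is a product of intervals, we can take $\phi$ to be a cosine in the direction of a longest side of $D_\eps$. Every edge in this direction satisfies $|\phi(x)-\phi(y)|\ge c\eps^2$. We may then take $x$ to be an occupied site, so that $n=1$. The right hand side is at least $c\eps^2N^{-2}$, which is again $e^{-o(N)}$ by~\eqref{eq:N}.
\end{proof}

\begin{prop}\label{prop:return}
\begin{enumerate}
\item[(i)] There exists $t^\eps<\infty$ such that for every $\eta$ and $t\ge t^\eps$, we have $\eta_t\in\cG$ w.o.p.
\item[(ii)] For $\beta,\delta>0$ there exists $T'<\infty$, not depending on $\eps$, such that if $A(\eta)\ge\beta$ and $t\ge T'$, then $W(\eta_t,\cS)\le\delta$ w.o.p.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:trap} and~\ref{lem:growth}, we can fix $T_*$ and $b>0$ such that~\eqref{eq:growth} holds with $T=T_*$ and
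\begin{equation}\label{eq:stay}
\P_\eta(\eta_{T_*}\notin\cG)\le e^{-2bN}\qquad\text{for }\eta\in\cG.
\end{equation}
Let $\zeta=e^{-o(N)}$ be the lower bound in Lemma~\ref{lem:seed}. For $\eta\notin\cG$,
\[
\E_\eta[A(\eta_{T_*})]\ge\tfrac14\big(4A(\eta)-e^{-cN}\big)+\tfrac34\zeta\ge A(\eta)+\tfrac12\zeta.
\]
Let $\sigma=\inf\{n\ge0:\eta_{nT_*}\in\cG\}$. Since $A$ is bounded, optional stopping gives $\E_\eta[\sigma]\le C/\zeta$ for every $\eta$. Put $n_0=\lceil e^{bN}\rceil$. By Markov's inequality and~\eqref{eq:stay},
\[
\P_\eta(\eta_{n_0T_*}\notin\cG)\le\frac C{\zeta n_0}+n_0e^{-2bN}\le e^{-bN/2}.
\]
This holds for every $\eta$, so the Markov property gives (i) with $t^\eps=n_0T_*$.

If $\eta\in\cG$, then $\eta_{nT_*}\in\cG$ w.o.p., uniformly in $n\ge0$. This follows from~\eqref{eq:stay} for $n\le n_0$, and from (i) for $n>n_0$. To prove (ii), take $T\ge T_*$ large, and write $t\ge2T$ as $t=T+nT_*+s$ with $s\in[T,2T]$. Lemma~\ref{lem:trap} gives $\eta_T\in\cG$ w.o.p., and hence $\eta_{T+nT_*}\in\cG$ w.o.p. We conclude by Corollary~\ref{cor:close} and~\eqref{eq:wS}.
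\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
By invariance and Proposition~\ref{prop:return}(i),
\begin{equation}\label{eq:piG}
\pi^\eps(\cG)\ge1-e^{-cN}.
\end{equation}
The first statement now follows from Proposition~\ref{prop:return}(ii). The convergence of $N^{-1}\E_{\pi^\eps}[J_1]$ follows from Corollary~\ref{cor:close}, since configurations outside $\cG$ contribute at most $4d\eps^{-2}e^{-cN}$.

Suppose $d\ge2$. The state space is finite, so for uniqueness it suffices to find a configuration which can be reached from every other. Fix a site $x$ holding a positive particle, and move any positive particle which is not at $x$ along a path towards $x$. Either it arrives, or it is annihilated, in which case we let a particle at $x$ split. In both cases the number of particles at $x$ increases. In this way all the positive particles can be gathered in one pile, and then all the negative particles in another. A pile can be moved to an empty neighbouring site one particle at a time.

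For small $\eps$, the connected graph $D_\eps$ contains a cycle of length four, which we fix. Move the pile nearer to this cycle onto it. Then move the other pile onto it, first shifting the former along the cycle if it is in the way. On the cycle the two piles can reach any prescribed pair of distinct sites. This proves uniqueness. In particular $\pi^\eps$ is invariant under $\eta\mapsto-\eta$, which gives the last statement.
\end{proof}

\section{Proof of Theorems~\ref{thm:time} and~\ref{thm:cube}}\label{sec:fine}

\subsection{Proof of Theorem~\ref{thm:time}}

When the species are macroscopically distinguishable, Lemma~\ref{lem:seed} can be replaced by an estimate of the correct order.

\begin{lem}\label{lem:noise}
Take a gap index $\ell$ and $T\ge2$. For $\eta\in\cG_\ell$,
\[
cN^{-1/2}\le\E_\eta[A(\eta_T)]\le\E_\eta[A(\eta_T)^2]^{1/2}\le C_\ell\,e^{(\lambda_\ell-\lambda_2)T}A(\eta)+CN^{-1/2}.
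\]
\end{lem}

\begin{proof}
By~\eqref{eq:zlower} and Proposition~\ref{prop:hydro}, w.o.p.\ $Z_T\ge z_T/2\ge\frac12c_\ell\alpha e^{-\lambda_\ell^\eps T}$. The vector $Z_T\Pi\eta_T$ has mean $P_T\Pi\eta$, whose norm is at most $e^{-\lambda_2^\eps T}A(\eta)$, and by Lemma~\ref{lem:linear} it has variance at most $C/N$. As $A$ is bounded, the upper bound follows.

For the lower bound we use the martingale~\eqref{eq:M} with $\phi=\varphi_2^\eps$. Let $f=\min(1,|\nabla_\eps\phi|^2)$. A jump from $x$ to $y$ at time $t$ changes $M$ by an amount with conditional mean $\pm e^{\lambda_2^\eps t}Z_{t-}(\phi(y)-\phi(x))/N$. By Jensen's inequality,
\[
\operatorname{Var}_\eta(M_T)\ge\frac1N\int_1^2\E_\eta\big[Z_t^2\ip{|\eta_t|}f\big]\dd t\ge\frac1{2N}\int_1^2\ip{|P_t\eta|}f^2\dd t.
\]
In the second step we used $\ip{|\eta_t|}f\le2$ and $\E_\eta[Z_t|\eta_t|]\ge|P_t\eta|$.

For $t\in[1,2]$, \eqref{eq:zlower} and~\eqref{eq:bounded} give $\|P_t\eta\|_1\ge c$ and $\|P_t\eta\|_\infty\le C$. A non-constant eigenfunction is real analytic in $D$, so its gradient is non-zero almost everywhere. By Lemma~\ref{lem:lattice}(iii), the cubes on which $f\le\theta$ therefore have arbitrarily small total volume when $\theta$ and $\eps$ are small. It follows that $\ip{|P_t\eta|}f\ge c$, and so $\operatorname{Var}_\eta(M_T)\ge c/N$.

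Lemma~\ref{lem:linear} gives $\E_\eta(M_T-M_0)^4\le C/N^2$. By H\"older's inequality, $\E_\eta|M_T-M_0|\ge cN^{-1/2}$. Finally $\E_\eta|M_T-M_0|\le2\E_\eta|M_T|$, since $M_0=\E_\eta M_T$, and the lower bound follows from~\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Fix $\gamma$ and $\delta$. By~\eqref{eq:CS} and~\eqref{eq:tail}, there is a gap index $\ell$ such that $A_\ell$ is bounded away from zero on $\Gamma(\gamma)$. By Lemma~\ref{lem:trap}, at the cost of a bounded delay we may assume that $\eta\in\cG_\ell$. Let $C_1=C_0+1/(8\alpha)$. Fix $T\ge2$ so large that~\eqref{eq:growth} holds, that Lemma~\ref{lem:trap} applies with $\beta=\alpha$, and that $R=e^{\omega T}/(2C_1)$ satisfies
\[
R\ge2\qquad\text{and}\qquad\log R\ge\frac{\omega T}{1+\delta/2}.
\]

We first wait for $A$ to rise above the level of the noise. Fix $K\ge1$, let $X_n=\sqrt N\,A(\eta_{nT})$, and let $\sigma$ be the first $n\ge0$ such that $X_n\ge K$ or $\eta_{nT}\notin\cG_\ell$. On $\{n<\sigma\}$ we have $\eta_{nT}\notin\cG$. So~\eqref{eq:growth} and Lemma~\ref{lem:noise} give, on this event,
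\[
\E[X_{n+1}\mid\eta_{nT}]\ge\max\big(4X_n-o(1),\,c\big)\ge X_n+c/2,\qquad\E[X_{n+1}^2\mid\eta_{nT}]\le C.
\]
By optional stopping,
\[
\frac c2\,\E[\sigma\wedge n]\le\E[X_{\sigma\wedge n}-X_0]\le\E\Big[\sum_{i=1}^{\sigma\wedge n}X_i^2\Big]^{1/2}\le\big(C\,\E[\sigma\wedge n]\big)^{1/2}.
\]
Hence $\E\sigma\le C$. By Lemma~\ref{lem:trap}, with probability tending to one we have $\sigma T\le\delta t_N/4$ and $X_\sigma\ge K$.

After this, $A$ grows geometrically. Consider a step from a configuration $\eta'$ with $0<A(\eta')<e^{-\omega T}$. By~\eqref{eq:Zsmall}, \eqref{eq:xi} and Chebyshev's inequality,
\[
\P_{\eta'}\big(A(\eta_T)<RA(\eta')\big)\le\frac{C'}{NA(\eta')^2}+e^{-cN},
\]
where $C'$ does not depend on $K$. Summing over successive steps, we see that from $A\ge KN^{-1/2}$ the level $e^{-\omega T}$ is reached within $\lceil\log\sqrt N/\log R\rceil$ steps with probability at least $1-2C'/K^2-o(1)$. These steps take time at most $(1+\delta/2)t_N+T$. We now apply Proposition~\ref{prop:return}(ii) with $\beta=e^{-\omega T}$ and the strong Markov property. As $t_N\to\infty$, the supremum in the theorem has limit superior at most $2C'/K^2$. Letting $K\to\infty$ proves the first statement.

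For the second statement, let $\ell$ be the gap index with $\lambda_\ell=\lambda_*$, and let $u=2\varphi_{k+1}^\eps/\|\varphi_{k+1}^\eps\|_1$. Place the particles of each sign independently with densities $u^\pm$. For $j\le\ell$, the coefficient $\ip\eta{\varphi_j^\eps}$ has mean $\ip u{\varphi_j^\eps}$ and variance at most $C/N$. Since $\|u\|_2\ge16\alpha$, there is a configuration $\eta\in\cG_\ell$ with $A(\eta)\le CN^{-1/2}$. By~\eqref{eq:zlower}, it belongs to $\Gamma(\gamma_0)$ for some fixed $\gamma_0>0$.

Start from this configuration, fix $\delta'>0$, and take $T$ large. By Lemma~\ref{lem:trap}, w.o.p.\ $\eta_{nT}\in\cG_\ell$ for all $n\le t_N$. Iterating the upper bound in Lemma~\ref{lem:noise} gives, for such $n$,
\[
\E_\eta[A(\eta_{nT})]\le CN^{-1/2}\big(C_\ell e^{\omega T}\big)^n.
\]
Write $(1-\delta)t_N=nT+s$ with $s\in[T,2T]$. For this $n$, the right hand side tends to zero if $T$ is large enough. Let $v=\Phi_s\eta_{nT}$. By~\eqref{eq:zlower}, $\|\Pi v\|_2\to0$ in probability. By Lemma~\ref{lem:trap}, w.o.p.\ $\|v-\Pi_\ell v\|_2\le\delta'$ and $W(\eta_{nT+s},v)\le\delta'$. Thus $v$ is within $\delta'+o(1)$ of the span of $\varphi_{k+1}^\eps,\dots,\varphi_\ell^\eps$. Lemma~\ref{lem:lattice}(iii) now gives $W(\eta_{nT+s},\cS_*)\le C_\ell\delta'$ with probability tending to one, and $\delta'$ was arbitrary.
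\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

Let $NV(\eta)$ be the total rate of annihilating jumps from $\eta$. Then $V\le4d\eps^{-2}$, and $\E_{\pi^\eps}[V]\to\lambda_2$ by Theorem~\ref{thm:select}. Although $V$ depends on the microscopic details of $\eta$, at equilibrium it can be replaced by $\lambda_2$. We regard configurations as elements of the compact space of pairs of probability measures on $[0,1]^d$, with the metric $W$.

\begin{lem}\label{lem:V}
If $G$ is continuous on this space, then $\E_{\pi^\eps}[(V(\eta)-\lambda_2)G(\eta)]\to0$.
\end{lem}

\begin{proof}
Fix $\delta>0$, take $T$ large, and run the process from $\pi^\eps$. Let $G_0=G(w(\eta_0))$ on $\{\eta_0\in\cG\}$, and $G_0=0$ otherwise. By stationarity, the expectation in the lemma equals
\[
\int_T^{T+1}\E\big[(V(\eta_s)-\lambda_2)(G(\eta_s)-G_0)\big]\dd s+\E\Big[G_0\Big(\frac{J_{T+1}-J_T}N-\lambda_2\Big)\Big],
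\]
where we used that $J_t-N\int_0^tV(\eta_s)\dd s$ is a martingale. By~\eqref{eq:piG}, Corollary~\ref{cor:close} and the uniform continuity of $G$, we have $|G(\eta_s)-G_0|\le\delta$ w.o.p. Using~\eqref{eq:absorb}, the first term is therefore at most $2\lambda_2\delta+o(1)$ in absolute value. By Corollary~\ref{cor:close}, the second is at most $2\delta\|G\|_\infty$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The restrictions of $\psi_1,\dots,\psi_d$ to $D_\eps$ are orthonormal eigenfunctions of $-\Delta_\eps$, all with eigenvalue $\lambda_2^\eps$. Write $\psi=(\psi_1,\dots,\psi_d)$ and $a=\ip\eta\psi\in\R^d$, so that $A(\eta)=|a|$. Let $F$ be a smooth function on $\R^d$ which is homogeneous of degree zero on $\{|a|\ge\alpha/2\}$. We expand $\mathcal L[F(a)]$, where $\mathcal L$ is the generator of the particle system.

Moving a particle from $x$ to $y$ changes $a$ by $\pm(\psi(y)-\psi(x))/N=O(\eps/N)$. If an annihilation follows, there is a further change $(\psi(x^+)-\psi(x^-))/N$, where $x^\pm$ are the positions of the particles which split. This further change has conditional mean $(a+O(\eps/N))/(N-1)$. The positions $x^\pm$ are independent, and their laws are within $O(1/N)$ of $\eta^\pm$ in total variation. Also, at every site,
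\[
\eps^{-2}\sum_{y\sim x}\big(\psi_i(y)-\psi_i(x)\big)\big(\psi_j(y)-\psi_j(x)\big)=2\nabla\psi_i\cdot\nabla\psi_j(x)+O(\eps).
\]
This includes boundary sites, because $\psi$ is even about each face of the cube. Taylor's formula now gives
\begin{equation}\label{eq:taylor}
N\mathcal L[F(a)]=N\Big(\frac{NV}{N-1}-\lambda_2^\eps\Big)\,a\cdot\nabla F(a)+G_1(\eta)+VG_2(\eta)+O\big((1+V)(\eps+N^{-1})\big),
\end{equation}
where
\begin{align*}
G_1(\eta)&=\sum_{i,j}\partial_{ij}F(a)\int(\eta^++\eta^-)\,\nabla\psi_i\cdot\nabla\psi_j\dd x,\\
G_2(\eta)&=\frac12\sum_{i,j}\partial_{ij}F(a)\iint\big(\psi_i(x)-\psi_i(y)\big)\big(\psi_j(x)-\psi_j(y)\big)\,\eta^+(x)\,\eta^-(y)\dd x\dd y.
\end{align*}
In $G_1$ and $G_2$ we may replace $a$ by $\int\eta\,\psi\dd x=a+O(\eps)$. They are then continuous functions which do not depend on $\eps$.

Integrate~\eqref{eq:taylor} against $\pi^\eps$. The left hand side gives zero. The first term on the right vanishes on $\cG$ by homogeneity, so its integral tends to zero by~\eqref{eq:piG} and~\eqref{eq:absorb}. By Lemma~\ref{lem:V}, every subsequential limit $\varpi$ of $\pi^\eps$ satisfies $\int(G_1+\lambda_2G_2)\dd\varpi=0$.

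By Theorem~\ref{thm:select}, $\varpi$ is supported on $\cS$. Take $\varphi=a\cdot\psi\in\cS$. Both $\varphi$ and $\psi$ are odd under reflection in the centre of the cube, so $\int\varphi^\pm\psi\dd x=\pm a/2$. The double integral in $G_2(\varphi)$ is therefore $\int|\varphi|\psi_i\psi_j\dd x+a_ia_j/2$. By homogeneity, $\sum_{i,j}a_ia_j\partial_{ij}F(a)=0$. Hence $G_1+\lambda_2G_2=\mathcal AF$ on $\cS$, and
\begin{equation}\label{eq:infinv}
\int_\cS\mathcal AF\dd\varpi=0\qquad\text{for every smooth function $F$ on the sphere.}
\end{equation}

The matrix of integrals in~\eqref{eq:gen} is positive definite and Lipschitz in $\varphi$. So $\mathcal A$ is a uniformly elliptic operator on the sphere, with Lipschitz coefficients and no term of order zero. As the sphere is compact and connected, the associated diffusion has a unique invariant law, which is equivalent to surface measure. Echeverr\'ia's theorem~\cite[Theorem~4.9.17]{EK86} states, for such an operator, that a probability measure satisfying~\eqref{eq:infinv} is invariant for the diffusion. This identifies $\varpi$ and completes the proof.
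\end{proof}

For the square the limit law can be written down. Let $\varphi_\theta=\psi_1\cos\theta+\psi_2\sin\theta$ and $\varphi_\theta'=\partial_\theta\varphi_\theta$, and put
\[
p(\theta)=\int_D|\varphi_\theta|\big(2|\nabla\varphi_\theta'|^2+\pi^2(\varphi_\theta')^2\big)\dd x,\qquad
q(\theta)=\int_D|\varphi_\theta|\big(2\nabla\varphi_\theta\cdot\nabla\varphi_\theta'+\pi^2\varphi_\theta\varphi_\theta'\big)\dd x.
\]
In polar coordinates, \eqref{eq:gen} becomes $\mathcal A=\frac14\|\varphi_\theta\|_1\,(p\,\partial_\theta^2-2q\,\partial_\theta)$. Since $p$ is even and $q$ is odd, $q/p$ integrates to zero over a period. The angle of the selected eigenfunction therefore has density proportional to
\[
\frac1{p(\theta)\,\|\varphi_\theta\|_1}\exp\Big(-2\int_0^\theta\frac{q(s)}{p(s)}\dd s\Big).
\]

\end{document}
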